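# Landau damping for arbitrary initial data in a multiscale Vlasov theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grmela and Pavelka argued heuristically that Fokker–Planck damping of a micro-turbulent internal structure induces Landau damping in a Vlasov gas. We first show that their extended equations do not imply this in general. We then construct another reversible, Hamiltonian and entropy conserving extension, and derive their self-diffusion equation from it with an error bound. For both the new extension and the self-diffusion equation, the force decays for all data of finite free energy if and only if the uniform density is the only Gibbs density. Except at one critical temperature, the distribution function then converges strongly to a homogeneous profile, which need not be Maxwellian. No smallness, smoothness or linear stability of the data is assumed. If the final profile is linearly stable, the force decays exponentially. For the self-diffusion equation we also prove strong convergence with Coulomb repulsion in every dimension.

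## 1. Introduction

We study a gas whose particles interact through a long range pair potential. Its distribution function obeys the reversible Vlasov equation, and yet the force can die out and the gas can become homogeneous [1]. The nonlinear theorems that establish this Landau damping on the torus [2–4] concern small analytic or Gevrey perturbations of linearly stable states, and they give weak convergence. Some restriction on the data is unavoidable, since inhomogeneous steady states exist [5].

Grmela and Pavelka [6] proposed to make the damping visible on a more detailed level of description. They add a state variable for the micro-turbulence, keep the Hamiltonian structure, and damp only the new variable. Neglecting several terms, they arrive at the Vlasov equation with self-diffusion in position. Their argument is heuristic, and the subsequent Ehrenfest reductions [7] are also formal. We know of no convergence theorem for these equations.

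Rigorous results with dissipation concern operators that act on the particle velocity itself. They include Landau damping near a Maxwellian under weak collisions [8, 9], and relaxation for Vlasov–Fokker–Planck equations [10–12]. Diffusion in position has also been added to such operators [13, 14]. In all these cases the velocities are thermalized. In the situation envisaged in [6] they are not damped at all. Every homogeneous profile is then an equilibrium, some of these equilibria are unstable, and there is no diffusion in velocity to provide compactness.

This leaves three questions. Which extension really reduces to the self-diffusion equation? For which data does the gas become homogeneous? How fast does it do so?

Section 2 shows why the extension of [6] has to be changed. Section 3 constructs a new extension, regularizes it and reduces it. Section 4 answers the last two questions in Theorem 1, our main result. Section 5 treats the Coulomb gas.

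## 2. Vlasov theory with two distribution functions

The position $r$ lies in $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with normalized measure, and the momentum $v$ lies in $\mathbb R^d$. The particle mass and Boltzmann's constant equal one. For a distribution function $\phi(r,v)$ put
$$\rho=\int\phi\,dv,\qquad U=V*\rho,\qquad F=-\nabla U .$$
The potential $V$ is real and even, with $\hat V(0)=0$. It may be attractive or repulsive. Until Section 5 we assume
$$\|V\|:=\sum_k|k|^2|\hat V(k)|<\infty. \tag{1}$$

With $[a,b]=\nabla_ra\cdot\nabla_vb-\nabla_va\cdot\nabla_rb$, the regularized equations of [6] are
$$\partial_t\phi+T[\phi,\phi^*]+T[\psi,\psi^*]=0,\qquad \partial_t\psi+T[\psi,\phi^*]=\nabla_v\cdot(\psi\Lambda\nabla_v\psi^*). \tag{2}$$
Here $\psi(r,v)$ describes the micro-turbulence, $T$ is the temperature, and the stars denote derivatives of $E/T-S$, where $E$ is the energy and $S$ the entropy. For the Boltzmann entropy and a constant mobility $D>0$, the reduced equation proposed in [6] is
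$$\partial_t\phi+v\cdot\nabla_r\phi+F\cdot\nabla_v\phi=D\,\nabla_r\cdot(T\nabla_r\phi-F\phi). \tag{3}$$
Two facts separate (2) from (3).

***Frozen values.*** Let $(\phi,\psi)$ be a classical solution of (2) that is even under $(r,v)\to(-r,-v)$. At the points $v=0$, $r\in\{0,\pi\}^d$, the gradients of $\phi$ and $\psi$ vanish, so $\partial_t\phi=0$ there. This holds for every energy, entropy and $\Lambda$. In contrast, (3) gives $\partial_t\phi=D(T\Delta_r\phi+\phi\Delta U)$ at these points. Hence (3) is in general not a pointwise limit of (2).

The discrepancy comes from the term $\nabla_v\cdot(\psi\nabla_r\psi^*)$, which is neglected in [6]. It cancels exactly the second derivatives in the retained term $\nabla_r\cdot(\psi\nabla_v\psi^*)$.

***Undamped forces.*** Take $d=1$, $V=-\cos r$, the micro-turbulent energy $\int\psi v^2/2$, and the Casimir $S=-\int\psi\ln\psi$. Put
$$U=-\tfrac12\cos r,\quad H=\tfrac12v^2+U,\quad \psi=c\,e^{-H/T},\quad \phi=c'e^{-\beta H}+\psi\,(U+1)/T .$$
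Then $\nabla_v\psi^*=0$ and $[\psi,H]=0$, while $[\phi,H]=\psi vU'/T=-[\psi,v^2/2]$. So (2) holds if $\int\phi=1$ and $\int\phi\cos r=1/2$.

The mean of $\cos r$ with weight $e^{-\beta H}$ sweeps $(0,1)$ as $\beta$ sweeps $(0,\infty)$. Both conditions can therefore be met when $c>0$ is small. For this energy, (2) has a positive steady state with nonzero force at every temperature and for every $\Lambda$.

## 3. Vlasov theory with a micro-turbulent momentum

We keep the physical picture of [6]. A particle receives an extra velocity from a light "turbulence" quasi-particle, which feels the force and a friction. We express this picture with different state variables.

### 3.1 Extension

Let $\varepsilon^2\in(0,1]$ be the mass of the quasi-particle and $w/\varepsilon$ its velocity. The extra state variable is the probability density $\psi(w\,|\,r,v)$ of $w\in\mathbb R^d$, and we write $f(r,v,w)=\phi\psi$. With $\nabla^\varepsilon=\nabla_v+\varepsilon^{-1}\nabla_w$, define
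$$\{A,B\}=\int f\,\big(\nabla_rA_f\cdot\nabla^\varepsilon B_f-\nabla_rB_f\cdot\nabla^\varepsilon A_f\big),\qquad E=\int f\,\frac{|v|^2+|w|^2}2+\frac12\int U\rho. \tag{4}$$
The equation $\dot A=\{A,E\}$ for all $A$ is
$$\partial_tf+(v+w/\varepsilon)\cdot\nabla_rf+F\cdot\nabla^\varepsilon f=0. \tag{5}$$

***Hamiltonian structure.*** The particle bracket inside (4) is antisymmetric with constant coefficients, so it is a Lie bracket. Thus (4) is a Lie–Poisson bracket, and $E$ is conserved. On functionals of $\phi=\int f\,dw$ it reduces to the usual Vlasov bracket.

***Conservation of entropy.*** Every functional $\int c(f)$ is a Casimir. This includes $S=-\int f\ln f=-\int\phi\ln\phi-\int\phi\psi\ln\psi$.

***Time reversibility.*** Equation (5) is invariant under $(t,v,w)\to(-t,-v,-w)$.

### 3.2 Regularization

We damp the variable $w$ only:
$$\partial_tf+(v+w/\varepsilon)\cdot\nabla_rf+F\cdot\nabla^\varepsilon f=\frac1{D\varepsilon^2}\nabla_w\cdot(T\nabla_wf+wf). \tag{6}$$
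The right hand side changes $\psi$ and leaves $\phi$ unchanged. Like (3), it describes contact with a heat bath at temperature $T$.

From now on, "$\varepsilon=0$" means equation (3), with $f=\phi$ and with all reference to $w$ omitted. An *admissible datum* is a probability density with finite entropy and finite second moments.

The solution is the law of the process
$$dr=(v+w/\varepsilon)\,dt,\qquad dv=F\,dt,\qquad \varepsilon\,dw=\Big(F-\frac w{D\varepsilon}\Big)dt+\sqrt{2T/D}\,dB, \tag{7}$$
where $B$ is a Brownian motion. For $\varepsilon=0$ the process is $dr=(v+DF)dt+\sqrt{2DT}\,dB$, $dv=F\,dt$. By (1), the force is bounded and Lipschitz in the position and in the law. These processes therefore exist globally and are unique [15].

Let $M$ be the centered Maxwellian at temperature $T$. Up to a constant, $E-TS$ equals
$$\Phi=T\int f\ln\frac f{M(v)M(w)}+\frac12\int U\rho .$$
This free energy is bounded below and controls the second moments. It satisfies
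$$\Phi(t)+\int_0^t\mathcal I\,ds\le\Phi(0),\qquad
\mathcal I=\begin{cases}(D\varepsilon^2)^{-1}\int f\,|w+T\nabla_w\ln f|^2,&\varepsilon>0,\\[2pt] D\int\phi\,|T\nabla_r\ln\phi-F|^2,&\varepsilon=0.\end{cases} \tag{8}$$
For smooth solutions this follows by integration by parts. In general, freeze $F$ and mollify both $F$ and the datum in the entropy balance. Then use lower semicontinuity of the entropy and of $\mathcal I$, and add the energy balance given by Itô's formula.

### 3.3 Reduction

***Self-diffusion.*** *Let $\phi^\varepsilon$ be the marginal of the solution of (6), and let $\phi^0$ solve (3) with datum $\phi^\varepsilon(0)$. Then, in the quadratic Wasserstein distance,*
$$W_2(\phi^\varepsilon(t),\phi^0(t))\le C\varepsilon e^{Ct},$$
*where $C$ depends only on $d,V,T,D$ and a bound on $\Phi(0)$.*

We use the classical Smoluchowski–Kramers substitution $y=r+D\varepsilon w$. By (7),
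$$dy=(v+DF(t,r))\,dt+\sqrt{2DT}\,dB .$$
Drive the reduced process $(r^0,v^0)$ with the same $B$ and the same initial $(r,v)$. In the $L^2$ norm of the probability space, (8) gives $\|y-r\|\le C\varepsilon$. The two forces differ by at most $C\|r-r^0\|$. Gronwall's lemma applied to $\|y-r^0\|+\|v-v^0\|$ proves the claim.

## 4. Properties of solutions

A *Gibbs density* is a probability density on $\mathbb T^d$ with $\rho\propto\exp(-V*\rho/T)$. The constant $1$ is always a Gibbs density. Put
$$\theta(t)=D\big(1-e^{-t/(D\varepsilon^2)}\big),\qquad \theta\equiv D\ \text{ if }\varepsilon=0 .$$
For a probability density $g(v)$ and $k\ne0$, define
$$K_k(t)=|k|^2\hat V(k)\,(t+\theta(t))\,\hat g(tk)\,e^{-T|k|^2\int_0^t\theta},\qquad \mathcal L_k(z)=1+\int_0^\infty e^{-zt}K_k(t)\,dt. \tag{9}$$
At $D=0$, $\mathcal L_k$ becomes Landau's dispersion function.

**Theorem 1.** *Let $T,D>0$ and $0\le\varepsilon\le1$. Assume (1), and let the datum be admissible.*

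**(a)** *Every weak limit point of $\rho(t)$ as $t\to\infty$ is a Gibbs density. The force tends to zero in $C^1$ for all admissible data if and only if $1$ is the only Gibbs density.*

**(b)** *Suppose that $T+\hat V(k)\neq0$ for all $k$, and that $\rho(t)\to1$ weakly. Then there is a probability density $g(v)$ such that*
$$\int_0^\infty\|F(t)\|_{C^1}^2\,dt<\infty,\qquad \|f(t)-g(v)M(w)\|_{L^1}\to0 .$$
*If $1$ is the only Gibbs density, then $\rho(t)\to1$ for all admissible data, and the integral has a bound depending only on $d,V,T,D,\Phi(0)$.*

**(c)** *In the situation of (b), let $0<\lambda<DT$. Suppose that no $\mathcal L_k$ associated with $g$ vanishes in $\operatorname{Re}z\ge-\lambda$. Then $\|F(t)\|_{C^1}\le Ce^{-\lambda t}$. Such a $\lambda$ exists whenever no $\mathcal L_k$ vanishes in $\operatorname{Re}z\ge0$.*

The proof occupies Sections 4.1–4.4, and Section 4.5 discusses the hypotheses. In Sections 4.1 and 4.2, constants do not depend on $\varepsilon$, $k$ or $t$. We write $\langle\cdot\rangle_t$ for the integral against $f(t)$.

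### 4.1 Response to the force

Put
$$\sigma(t)=\frac TD\int_0^t\theta^2,\qquad p_t=e^{-ik\cdot(r+tv+\varepsilon\theta(t)w)} .$$
When $F=0$ the process is Gaussian, and the conditional expectation of $e^{-ik\cdot r(t)}$ given the initial point is $e^{-|k|^2\sigma(t)}p_t$. For $\chi(v)=1$ or $v_j$, Itô's formula therefore gives
$$\langle\chi e^{-ik\cdot r}\rangle_t=e^{-|k|^2\sigma(t)}\langle\chi p_t\rangle_0+\int_0^te^{-|k|^2\sigma(\tau)}\Big\langle\big(F\cdot\nabla\chi-i(\tau+\theta(\tau))(k\cdot F)\chi\big)p_\tau\Big\rangle_s\,ds, \tag{10}$$
where $\tau=t-s$.

The function $\theta$ is concave and nonnegative, so $\sigma(t)\ge Tt\,\theta(t)^2/(3D)$. We also have $t/\theta(t)\le C(1+t)$ and $\sigma(t)\ge DT(t-2D)$. Finally, $|k|e^{-\delta|k|^2\sigma}\le C_\delta\,\sigma^{-1/2}$ for every $\delta>0$. Together these give, for $k\ne0$ and $0<\lambda<DT$,
$$\big(1+|k|(t+\theta(t))\big)e^{-|k|^2\sigma(t)}\le C_\lambda\,t^{-1/2}e^{-\lambda t}. \tag{11}$$

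Let $J_k=\langle ve^{-ik\cdot r}\rangle$ and $L(t)^2=\int_0^t\|F\|_{C^1}^2ds$. By (10), (11) and Young's convolution inequality,
$$\|J_k\|_{L^2(0,t)}\le C(1+L(t)),\qquad k\ne0. \tag{12}$$

### 4.2 Decay of the force

Let $R_k$ be the Fourier coefficients of $T\nabla\rho-\rho F$:
$$R_k=ikT\hat\rho(k)+\sum_l il\hat V(l)\hat\rho(l)\hat\rho(k-l). \tag{13}$$
We have $|R_k|\le C|k|$, and $R_0=0$ because $V$ is even. All the $R_k$ vanish exactly when $\nabla(e^{U/T}\rho)=0$, that is, when $\rho$ is a Gibbs density.

Let $\varepsilon>0$ and $k\neq0$. Put $\beta=w+T\nabla_w\ln f$ and $m_k=\langle we^{-ik\cdot r}\rangle=\langle\beta e^{-ik\cdot r}\rangle$. The equation for $m_k$, after an integration by parts in $w$, reads
$$R_k=-\varepsilon\,\partial_tm_k+\xi_k,\qquad \xi_k=-\frac{m_k}{D\varepsilon}-i\big\langle (k\cdot(\varepsilon v+w))\,\beta\,e^{-ik\cdot r}\big\rangle. \tag{14}$$
By (8) and the Cauchy–Schwarz inequality,
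$$|m_k|\le C,\qquad\|m_k\|_{L^2(0,\infty)}\le C\varepsilon,\qquad\|\xi_k\|_{L^2(0,\infty)}\le C|k|. \tag{15}$$
For $\varepsilon=0$ we have $|R_k|^2\le\mathcal I/D$. The identity $R_k=-\varepsilon\partial_tm_k+\xi_k$ and the bounds (15) then hold with $m_k=0$ and $\xi_k=R_k$.

***Limit points.*** Each $\hat\rho(l)$ is Lipschitz in time, and the series (13) converges uniformly. Hence $R_k$ is uniformly continuous on $[0,\infty)$. For any test function $\zeta$, (14) and (15) give $\int\zeta(s-t)R_k(s)\,ds\to0$ as $t\to\infty$. It follows that $R_k(t)\to0$.

By (1), $R_k$ is weakly continuous in $\rho$, so every limit point is a Gibbs density. If $1$ is the only one, then $\rho(t)\to1$ weakly and $F\to0$ in $C^1$. Conversely, a nonconstant Gibbs density $\rho_*$ gives the steady state $\rho_*(r)M(v)M(w)$, whose force is nonzero. This proves (a).

***A dynamical inequality.*** For $\varepsilon>0$ we have $\partial_t\hat\rho(l)=-il\cdot(J_l+m_l/\varepsilon)$. Therefore (12), (15), (13) and (1) give
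$$\|\partial_tR_k\|_{L^2(0,t)}\le C|k|^2(1+L(t)).$$
Multiply (14) by $\overline{R_k}$ and integrate by parts in time. With norms in $L^2(0,t)$,
$$\|R_k\|^2\le C\varepsilon|k|+\varepsilon\|m_k\|\,\|\partial_tR_k\|+\|\xi_k\|\,\|R_k\| .$$
Consequently
$$\|R_k\|^2_{L^2(0,t)}\le C|k|^2(1+L(t)). \tag{16}$$
For $\varepsilon=0$ this is already contained in (15).

***A static inequality.*** Put $\alpha_k=|k|^2|\hat V(k)|+e^{-|k|}$ and
$$\mathcal A=\sum_{k\ne0}\alpha_k|\hat\rho(k)|^2,\qquad \mathcal B=\sum_{k\ne0}\alpha_k\frac{|R_k|^2}{|k|^2},\qquad \Gamma=\sum_{k\ne0}\sum_{l\ne k}\alpha_k|\hat V(l)|\,|\hat\rho(k-l)|^2 .$$
These are weakly continuous functions on the compact set of probability measures on $\mathbb T^d$. Moreover $\Gamma(1)=0$ and $\|F\|_{C^1}^2\le C\mathcal A$.

Separate the term $l=k$ in (13), and apply the Cauchy–Schwarz inequality to the remaining sum. This gives
$$c^2\mathcal A\le2\mathcal B+2\Gamma\mathcal A,\qquad c=\inf_{k\neq0}|T+\hat V(k)| .$$
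Under the hypothesis of (b) we have $c>0$, since $\hat V(k)\to0$. Thus $\mathcal A\le C\mathcal B$ in a weak neighborhood of $1$. If $1$ is the only Gibbs density, $\mathcal B$ has a positive minimum outside that neighborhood. In that case $\mathcal A\le C\mathcal B$ holds everywhere.

Now suppose that $\rho(t)$ stays in the neighborhood for $t\ge t_0$. Summing (16) over $k$, we obtain
$$L(t)^2\le Ct_0+C\int_0^t\mathcal B\,ds\le Ct_0+C(1+L(t)).$$
So $L$ is bounded. When the static inequality holds everywhere, we can take $t_0=0$. This proves the assertions about the force in (b).

### 4.3 Strong convergence

The force is so far only square integrable in time, so the velocities need not converge absolutely. We must also rule out finer and finer oscillations in $v$. We do this for the linear equation with a prescribed force.

Write $u=f/M(w)$. Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner product of $L^2(dr\,dv\,M(w)dw)$. Let $\bar u(v)$ be the average of $u$ over $r$ and $w$, and put $u^\circ=u-\bar u$.

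**Lemma 2.** *Let $F(t,r)$ be continuous in $t$, smooth in $r$ and of zero mean, and let $h\in L^1(0,\infty)$. If $\varepsilon>0$, assume $\|F\|_{C^1}^2\le h$. If $\varepsilon=0$, assume only that*
$$\|F\|_{L^2}^2\le h,\qquad-\int(\nabla\cdot F)\,y^2dr\le T\|\nabla y\|_{L^2}^2+h\|y\|_{L^2}^2\quad\text{for all }y\in H^1(\mathbb T^d). \tag{17}$$
*Then, for every datum in $C_c^\infty$, there is a function $\tilde h\ge0$ such that*
$$\|u(t)-\bar u(s)\|^2\le\int_{s-1}^t\tilde h\quad(1\le s\le t),\qquad\int_0^\infty\tilde h\le C. \tag{18}$$
*The constant depends only on the datum, on $d,T,D,\varepsilon$ and on $\int h$.*

*Proof.* On bounded time intervals, the stochastic flow shows that $f$ is smooth and compactly supported in $v$, and that all its derivatives are $O(M(w)^{2/3})$. This justifies the computations below. We first prove
$$\sup_t\big(\|u\|^2+\|\nabla_vu\|^2\big)+\int_0^\infty\|u^\circ\|^2dt\le C,\qquad\frac d{dt}\|u\|^2\le Ch. \tag{19}$$
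Put $a=\nabla_ru$ and $b=\nabla_vu$.

***The case $\varepsilon=0$.*** The function $b$ solves (3) with the source $-a$, which has zero mean in $r$. By (17) and Poincaré's inequality,
$$\tfrac d{dt}\|u\|^2+DT\|a\|^2\le Dh\|u\|^2,\qquad\tfrac d{dt}\|b\|^2+DT\|\nabla_rb\|^2\le Dh\|b\|^2+2\|a\|\,\|\nabla_rb\| .$$
Young's and Gronwall's inequalities give (19), because $\|u^\circ\|\le\|a\|$.

***The case $\varepsilon>0$.*** Choose units in which $T=1$. Put $\kappa=1/\varepsilon$, $\gamma=1/(D\varepsilon^2)$ and $\partial=\nabla_w$. The adjoint of $\partial$ is $\partial^*=w-\nabla_w$. The equation becomes $\mathcal Tu=0$, where
$$\mathcal T=\partial_t+(v+\kappa w)\cdot\nabla_r+F\cdot\nabla_v-\kappa F\cdot\partial^*+\gamma\,\partial^*\!\cdot\partial .$$
If $\mathcal Ty=G+\partial^*\!\cdot Z$, then
$$\tfrac d{dt}\|y\|^2+\gamma\|\partial y\|^2\le Ch\|y\|^2+C\|Z\|^2+2(G,y). \tag{20}$$
With $c=\partial u$, differentiation gives
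$$\mathcal Ta_i=-\partial_{r_i}F\cdot b+\partial^*\!\cdot(\kappa u\,\partial_{r_i}F),\qquad\mathcal Tb_i=-a_i,\qquad\mathcal Tc_i=-\kappa a_i-\gamma c_i+\kappa F_iu .$$

Let $N=\|u\|^2+\|a\|^2+\|b\|^2+\|c\|^2$. From (20), and by differentiating $(a,c)$ directly, we obtain
$$\begin{aligned}
&\tfrac d{dt}\|u\|^2+\gamma\|c\|^2\le Ch\|u\|^2,\\
&\tfrac d{dt}\big(\|a\|^2+\|c\|^2\big)+\gamma\big(\|\partial a\|^2+\|\partial c\|^2\big)\le C\|a\|\big(\|c\|+h^{1/2}\|b\|\big)+ChN,\\
&\tfrac d{dt}(a,c)+\tfrac\kappa2\|a\|^2\le C\big(\|\partial a\|^2+\|\partial c\|^2+\|c\|^2\big)+ChN .
\end{aligned}$$
Following Villani's method [11], put
$$Q_1=C_2\|u\|^2+C_1(\|a\|^2+\|c\|^2)+(a,c),$$
with $C_1$ large and then $C_2$ large. Then $Q_1$ is equivalent to $\|u\|^2+\|a\|^2+\|c\|^2$, and
$$\tfrac d{dt}Q_1+\tfrac\kappa4\|a\|^2+\|c\|^2\le ChN. \tag{21}$$

It remains to control $b$. It has no dissipation of its own, and its source $-a$ can only be expected to be square integrable in time. We remove the harmful part of this source with a corrector.

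Let $\Pi$ be the Maxwellian average over $w$, and put $n=\Pi u$ and $n^\circ=n-\bar u$. Averaging the equation gives
$$\dot n^\circ:=(\partial_t+v\cdot\nabla_r+F\cdot\nabla_v)n^\circ=-\kappa\Pi(w\cdot a)+\int F\cdot\nabla_vn\,dr-F\cdot\nabla_v\bar u .$$
Hence $\|\dot n^\circ\|\le C(\|a\|+h^{1/2}\|b\|)$. Also $\|n^\circ\|\le\|a\|$. Next,
$$\mathcal T(w_in^\circ)=w_i(\dot n^\circ+\gamma n^\circ)+\kappa\,w_i\,w\cdot\nabla_rn-\kappa F\cdot\partial^*(w_in^\circ).$$
Since $w_i=\partial_i^*1$ and $w_iw_j=\delta_{ij}+\partial_j^*w_i$, it follows that
$$\varepsilon\mathcal T(w_in^\circ)=\Pi a_i+\partial^*\!\cdot Z_i,\qquad\|Z_i\|^2\le C\|a\|^2+ChN .$$

The corrected gradient $\tilde b=b+\varepsilon wn^\circ$ therefore satisfies
$$\mathcal T\tilde b_i=-(a_i-\Pi a_i)+\partial^*\!\cdot Z_i .$$
The Gaussian Poincaré inequality gives $|(a_i-\Pi a_i,\tilde b_i)|\le\|a\|\,\|\partial\tilde b\|$. So (20) yields
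$$\tfrac d{dt}\|\tilde b\|^2\le C\|a\|^2+ChN .$$

For large $C_3$, the functional $Q=C_3Q_1+\|\tilde b\|^2$ is equivalent to $N$. By (21) it satisfies
$$\tfrac d{dt}Q+\|a\|^2+\|c\|^2\le ChQ .$$
Since $\|u^\circ\|^2\le\|a\|^2+\|c\|^2$, Gronwall's lemma proves (19).

***Conclusion in both cases.*** Put $h_1=h+\|u^\circ\|^2$, which is integrable by (19). As $F$ has zero mean, $\partial_t\bar u=-\nabla_v\cdot\overline{Fu^\circ}$. Hence $\|\partial_t\bar u\|_{H^{-1}}\le h_1$.

Interpolation with the $H^1$ bound in (19) gives
$$\|\bar u(t)-\bar u(s)\|^2\le C\int_s^th_1,\qquad\Big|\tfrac d{dt}\|\bar u\|^2\Big|\le Ch_1 .$$
Now $\|u^\circ\|^2=\|u\|^2-\|\bar u\|^2$, so $\frac d{dt}\|u^\circ\|^2\le Ch_1$. Averaging over the preceding unit time interval gives $\|u^\circ(t)\|^2\le C\int_{t-1}^th_1$. Thus (18) holds with $\tilde h=Ch_1$. ∎

***Passage to weak limits.*** Suppose that forces $F_n$ satisfy the hypotheses with $\int h_n$ bounded, and that $u_n(t)\to u(t)$ weakly for each $t$. A subsequence of $\tilde h_n\,dt$ converges vaguely to a finite measure $\mu$. Then (18) gives
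$$\|u(t)-\bar u(s)\|^2\le\mu([s-1,\infty)),\qquad 1\le s\le t. \tag{22}$$
So $u(t)$ converges strongly to a function of $v$ alone.

***Proof of convergence in (b).*** Freeze the force $F$ of the nonlinear solution. By Section 4.2, its mollifications in $r$ satisfy the hypotheses of Lemma 2 with $h=C\|F\|_{C^1}^2$. For (17), note that $-\int(\nabla\cdot F)y^2=2\int yF\cdot\nabla y$. The corresponding processes converge, because $F$ is Lipschitz. Hence (22) holds for the force $F$ and every datum in $C_c^\infty$.

Choose such a datum within $\delta$ of $f(0)$ in $L^1$. The linear evolution is an $L^1$ contraction, so its solution stays within $\delta$ of $f(t)$. On each set $|v|\le\ell$, that solution converges in $L^1$ to a function of $v$ times $M(w)$. The mass of $f(t)$ outside this set is at most $C/\ell^2$.

Letting $\delta\to0$ and $\ell\to\infty$, we see that $f(t)$ is Cauchy in $L^1$ and that its limit has the form $g(v)M(w)$. This completes the proof of (b).

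### 4.4 Rate of damping

Take $\chi=1$ in (10), and split $f(s)$ into $gM$ and $f(s)-gM$. We have $\hat F(k)=-ik\hat V(k)\hat\rho(k)$. Differentiation in $t$ also shows that $\sigma+T\varepsilon^2\theta^2/2=T\int_0^t\theta$. Therefore
$$\hat\rho(t,k)+\int_0^tK_k(t-s)\hat\rho(s,k)\,ds=\eta_k(t),$$
where $\eta_k$ collects the initial term and the contribution of $f(s)-gM$.

Fix $\lambda<\lambda'<DT$. Put $y(t)=\sup_{k\ne0}|\hat\rho(t,k)|$ and $\delta(s)=\|f(s)-gM\|_{L^1}$. By (11),
$$|\eta_k(t)|\le Ce^{-\lambda't}+C\int_0^t\frac{e^{-\lambda'(t-s)}}{\sqrt{t-s}}\,\delta(s)\,y(s)\,ds,\qquad|K_k(t)|\le C|k||\hat V(k)|\,\frac{e^{-\lambda't}}{\sqrt t}.$$

We use the Paley–Wiener theorem [16, Ch. 2]: if $K\in L^1(0,\infty)$ and $1+\int_0^\infty e^{-zt}K\,dt\neq0$ for $\operatorname{Re}z\ge0$, then $K$ has an integrable resolvent kernel. Apply it to $e^{\lambda t}K_k$. For all but finitely many $k$, this kernel has $L^1$ norm below $1/2$. The resolvents are therefore bounded in $L^1$ uniformly in $k$.

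For $Y(t)=\sup_{s\le t}e^{\lambda s}y(s)$ and any $t_0$, we obtain
$$Y(t)\le C(t_0)+C\,Y(t)\sup_{s\ge t_0}\delta(s).$$
Since $\delta(s)\to0$, the function $Y$ is bounded. As $\|F\|_{C^1}\le Cy$, this proves the decay.

Only finitely many $\mathcal L_k$ can vanish in $\operatorname{Re}z\ge-\lambda$, and by the Riemann–Lebesgue lemma their zeros there form a compact set. This gives the last assertion of (c) and completes the proof of Theorem 1. ∎

### 4.5 The hypotheses and the final state

***Temperature threshold.*** A Gibbs density satisfies $T\int(\rho-1)\ln\rho+\sum_k\hat V(k)|\hat\rho(k)|^2=0$. By Pinsker's inequality, the integral is at least $\sup_{k\ne0}|\hat\rho(k)|^2$. Hence (b) applies to all data when
$$T>\sum_k\max(0,-\hat V(k)).$$
In particular, it applies at every temperature when $\hat V\ge0$.

If $T<-\min\hat V$, nonconstant Gibbs densities exist [17, 18]. So, when $1$ is the only Gibbs density, (b) excludes at most the single temperature $T=-\min\hat V$.

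For $V=-\cos r$, the Gibbs equation reduces to $m=I_1(m/T)/I_0(m/T)$, with $I_0,I_1$ the modified Bessel functions. It has a positive root exactly when $T<1/2$. The force therefore decays for all data exactly when $T\ge1/2$. For the same potential, Section 2 gave undamped states of (2) at every temperature.

***Exponential decay for all data.*** From (9),
$$\int_0^\infty|K_k|\,dt\le\frac{|\hat V(k)|}T+\|V\|\int_0^\infty t\,e^{-T\int_0^t\theta}\,dt .$$
For large $T$ this is less than $1$ for every $k$ and $g$. Then (c) applies to every admissible datum.

***Unstable profiles are included.*** Take $\varepsilon=0$ and $\hat V(k)<0$. As an even profile $g$ concentrates at $v=0$,
$$\mathcal L_k(0)\to1-|\hat V(k)|\big(T^{-1}+(DT|k|)^{-2}\big).$$
For small $D$ this is negative, so $\mathcal L_k$ has a positive zero. Unstable homogeneous states thus exist above the threshold, and Theorem 1 covers their perturbations.

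***The gas is not thermalized.*** Every $g(v)M(w)$ is stationary. Moreover, if $\|V\|$ is small in terms of $D$ and $T$, then (10) and (11) give $\int_0^\infty\|F\|_\infty dt\le C\|V\|$ for all data. Since $dv=F\,dt$, the final profile is then within Wasserstein distance $C\|V\|$ of the initial velocity distribution.

## 5. Spatial homogenization in the Coulomb gas

The Coulomb potential $\hat V(k)=|k|^{-2}$ violates (1). For equation (3), the weaker hypothesis (17) nevertheless allows us to treat it.

**Theorem 3.** *Let $d\ge1$ and $T,D>0$. Let $\phi_0\in L^2$ be a probability density with finite kinetic energy and with $\rho_0\in H^{-1}$. Then (3), with $-\Delta U=\rho-1$, has a global distributional solution, weakly continuous in $L^2$, such that*
$$\int_0^\infty\|\rho-1\|_{L^2}^2\,dt\le\frac{\Phi(0)}{2DT},\qquad\|F(t)\|_{L^2}\to0,\qquad\phi(t)\to g\ \text{ in }L^1\cap L^2,$$
*for some probability density $g(v)$.*

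*Proof.* The datum is admissible. Let $\phi_n$ be the solution for the potential $\hat V_n(k)=e^{-|k|^2/n}|k|^{-2}$, and put
$$h_n=\sum_{k\ne0}e^{-|k|^2/n}|\hat\rho_n(k)|^2,\qquad j_n=\int\rho_n|F_n|^2 .$$
Here the free energy is nonnegative. Expanding the square in (8) gives
$$\int_0^\infty(2Th_n+j_n)\,dt\le\Phi(0)/D. \tag{23}$$
The kinetic energy and $\|F_n\|_{L^2}$ are bounded uniformly in $n$ and $t$.

***Verification of (17).*** The function $q=\nabla\cdot F_n$ is the heat regularization of $\rho_n$, minus one. Hence $q\ge-1$, $\int q=0$ and $\|F_n\|_2^2\le\|q\|_2^2\le h_n$.

Fix a small $\delta>0$. If $\|q\|_2\ge\delta$, then
$$-\int qy^2\le\|y\|_2^2\le\delta^{-2}h_n\|y\|_2^2 .$$
If $\|q\|_2<\delta$, split $y$ into its mean and its fluctuation, and put $p=\max(2,d)$. The negative part of $q$ is at most one, so its $L^p$ norm is at most $\delta^{2/p}$. The Hölder, Sobolev and Poincaré inequalities give
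$$-\int qy^2\le2\|q\|_2\|y\|_2\|\nabla y\|_2+C\delta^{2/p}\|\nabla y\|_2^2 .$$
For $\delta$ small, (17) follows with $h=Ch_n$. In particular, the linear evolution with force $F_n$ is bounded on $L^2$, uniformly in $n$ and $t$.

***Existence.*** The equation makes $\phi_n$ weakly equicontinuous in time. So a subsequence converges weakly in $L^2$, at every $t$, to a function $\phi(t)$. The kinetic energy bound preserves the mass and gives convergence of each $\hat\rho_n(t,k)$.

By (23), $F_n$ is bounded in $L^2_tH^1_r$. It therefore converges strongly in $L^2_{t,\rm loc}L^2_r$, and the products $F_n\phi_n$ pass to the limit. Thus $\phi$ solves (3). Fatou's lemma in (23) gives the bound on $\rho-1$.

***Convergence.*** Choose $u_0\in C_c^\infty$ with $\|u_0-\phi_0\|_2\le\delta'$. Apply Lemma 2 to $u_0$ with the force $F_n$, and use the uniform $L^2$ bound for the difference. Passing to the limit as in (22), we obtain
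$$\|\phi(t)-\bar\phi(s)\|_2\le C\delta'+\mu([s-1,\infty))^{1/2},\qquad1\le s\le t,$$
with a finite measure $\mu$, and with $C$ independent of $\delta'$. Hence $\phi(t)$ converges in $L^2$ to a function $g(v)$. The kinetic energy bound gives convergence in $L^1$.

Finally, the potential energy $\mathcal U_n=\frac12\int U_n\rho_n$ satisfies $\|F_n\|_2^2\le2\mathcal U_n\le h_n$ and
$$\frac d{dt}\mathcal U_n=-\int F_n\cdot v\,\phi_n-DTh_n-Dj_n\le Cj_n^{1/2}.$$
Therefore
$$\|F_n(t)\|_2^2\le\int_{t-1}^th_n+C\Big(\int_{t-1}^tj_n\Big)^{1/2}.$$
By (23), a subsequence of $(h_n+j_n)\,dt$ converges vaguely to a finite measure. Passing to the limit gives $\|F(t)\|_2\to0$. ∎

## 6. Concluding remarks

The mechanism proposed in [6] works when the micro-turbulence is represented by an extra momentum carried by each particle. Damping this momentum alone produces self-diffusion and turns weak mixing into strong convergence. The outcome involves both thermodynamics and kinetics. The Gibbs equation decides whether all data are damped, and a dispersion relation of Landau's type for the final profile gives the rate.

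These are theorems about the regularized equations (3) and (6) at fixed $D>0$. They make no claim about the unmodified Vlasov equation, and the constants are not uniform as $D\to0$. The damping is isothermal, so the energy of the gas alone is not conserved. We have not proved strong convergence at the critical temperature, treated Coulomb forces in (6), or proved uniqueness in Theorem 3. The fluid extension of [6] is also not addressed here.
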